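# Avoiding infinite monochromatic sumsets in dimension ℵ_ω and with a large continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leader and Russell left open whether ZFC proves that every finite colouring of the rational vector space of dimension $\aleph_\omega$ has an infinite monochromatic sumset $X+X$. We show that it does not. More strongly, over a model of GCH the continuum can be given any value of uncountable cofinality below the first inaccessible cardinal, while $\mathbb R$ has a 96-colouring with no infinite monochromatic sumset. In these models the Leader–Russell upper bound $\beth_\omega$ is the exact threshold for the dimension.

## 1. Introduction

A colouring of an abelian group is *bad* if there is no infinite set $X$ for which $X+X=\{x+y:x,y\in X\}$ is monochromatic. Here $x=y$ is allowed. The group is *sumset regular* if it has no bad finite colouring. Write $\mathbb Q^{(\kappa)}$ for the rational vector space with basis $(e_\alpha)_{\alpha<\kappa}$, so that $\mathbb R\cong\mathbb Q^{(2^{\aleph_0})}$.

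### Previous results

The subject began with Owings's question about 2-colourings of $\mathbb N$, which was recently answered in [7]. For vector spaces, the best known results are as follows.

* Hindman, Leader and Strauss [2] gave a bad colouring of $\mathbb Q^{(\aleph_n)}$ with $9\cdot2^{n+4}$ colours, for each $n<\omega$. Hence $\mathbb R$ is not sumset regular if $2^{\aleph_0}<\aleph_\omega$.
* Leader and Russell [5] proved that $\mathbb Q^{(\lambda)}$ is sumset regular for all $\lambda\ge\beth_\omega$.
* Komjáth, Leader, Russell, Shelah, Soukup and Vidnyánszky [3] proved, from a large cardinal, that $\mathbb R$ can be sumset regular.
* Zhang [6] proved that $\mathbb R$ is sumset regular after adding $\beth_\omega$ Cohen reals. Over a model of GCH this gives $2^{\aleph_0}=\aleph_{\omega+1}$. He also proved in ZFC that $\mathbb R$ has no bad 2-colouring.

So the least dimension of a sumset regular rational vector space lies between $\aleph_\omega$ and $\beth_\omega$. Leader and Russell [5, §1] state the remaining problem:

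> We do not know if the vector space of dimension $\aleph_\omega$ has this property if we do not assume GCH.

A positive answer would imply that $\mathbb R$ is sumset regular exactly when $2^{\aleph_0}>\aleph_\omega$. To my knowledge, no model with a bad finite colouring in any dimension $\ge\aleph_\omega$ was previously known.

### New results

**Theorem 1.** *Assume GCH. Let $\kappa$ be a cardinal of uncountable cofinality such that no cardinal $\le\kappa$ is inaccessible. There is a cofinality-preserving forcing extension in which:*

(a) *$2^{\aleph_0}=\kappa$, and $\mathbb R$ has a bad 96-colouring;*

(b) *for every infinite cardinal $\lambda$, the space $\mathbb Q^{(\lambda)}$ is sumset regular if and only if $\lambda\ge\beth_\omega=\kappa^{+\omega}$.*

**Corollary 2.** *If ZFC is consistent, then:*

(i) *"$\mathbb Q^{(\aleph_\omega)}$ is sumset regular" is independent of ZFC;*

(ii) *"$\mathbb R$ is sumset regular" is independent of ZFC $+\ 2^{\aleph_0}=\aleph_{\omega+1}$.*

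*Proof.* Both statements fail in the model of Theorem 1 with $\kappa=\aleph_{\omega+1}$, since bad colourings restrict to subspaces. The first holds under GCH by [5]. The second holds in Zhang's model. ∎

### Method

The colouring builds on ideas of Fernández-Bretón and Lee [1]. They colour a vector by its Euclidean norm, or by its sequence of nonzero coefficients. In [1, §4] they regard a finite support as a set of branches of a binary tree and colour it by its matrix of splitting levels.

Those colourings use infinitely many colours. We instead use the same data to *recover a summand from a sum*. Norms and coefficients reduce the problem to a $\Delta$-system $(x_i)$. The splitting matrix of $x_i+x_j$ then gives a chain of candidates for $2x_j$. An auxiliary function on pairs cuts this chain down to three candidates, which a greedy colouring can avoid. This is done in Section 2.

Sections 3–5 force the auxiliary function by passing information down through all cardinals below $\kappa$. The idea of descending one cardinal at a time is taken from the work of Komjáth and Shelah [4] on set mappings on $\omega_n$.

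We use Ramsey's theorem, the $\Delta$-system lemma, the Erdős–Rado theorem $(2^{\aleph_0})^+\to(\aleph_1)^2_{\aleph_0}$, and standard facts about forcing.

## 2. The colouring

Let $f:[\kappa]^2\to\omega$. A *triad* for $f$ consists of three pairwise disjoint infinite sets $A,B,C\subseteq\kappa$ such that, with $U=A\cup B\cup C$:

* **(T1)** $f$ is bounded on the set of pairs whose two elements lie in different sets among $A,B,C$;
* **(T2)** for each $\xi\in U$, the function $f(\xi,\cdot)$ is bounded on $U\setminus\{\xi\}$.

**Theorem 3 (ZFC).** *Let $\kappa$ be infinite. If some $f:[\kappa]^2\to\omega$ has no triad, then $\kappa\le2^{\aleph_0}$ and $\mathbb Q^{(\kappa)}$ has a bad 96-colouring.*

Fix such an $f$. An infinite $f$-homogeneous set could be split into a triad, so $\kappa\le2^{\aleph_0}$ by the Erdős–Rado theorem. The bad colouring will be $(c_1,c_2,c_3)$, where the factors have 8, 3 and 4 colours.

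### 2.1. Controlling the coefficients

The *pattern* of a vector is the sequence of its nonzero coefficients, listed in the order of their indices. The next lemma is a variant of the argument in [2, Theorem 2.5].

**Lemma 4.** *There is an 8-colouring $c_1$ of $\mathbb Q^{(\kappa)}$ such that, if $c_1$ is constant on $X+X$, then only finitely many patterns occur in $X$.*

*Proof.* Let $d(z)$ be the least common denominator of the coefficients of $z$. Define three sizes:

* $n_1(z)$ is the Euclidean norm of $z$;
* $n_2(z)$ is the largest power of 2 dividing $d(z)$;
* $n_3(z)$ is the largest odd prime power dividing $d(z)$, or 1 if there is none.

For $t=2,3$ we have $n_t(x\pm y)\le\max\{n_t(x),n_t(y)\}$. Hence $n_t(x+y)=n_t(y)$ whenever $n_t(y)>n_t(x)$.

If $n_3(z)=p^k>1$, then $p^kz$ reduces modulo $p$ to a nonzero vector $\bar z\in\mathbb F_p^{(\kappa)}$. Doubling permutes $\mathbb F_p^{(\kappa)}\setminus\{0\}$ in finite cycles of length at least 2. So we can fix a 3-colouring $\psi_p$ of this set with $\psi_p(v)\ne\psi_p(2v)$ for all $v$.

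The *type* of $z$ is the least $t$ for which $n_t(z)$ is maximal. If $z$ has type $t$, put $c_1(z)=(t,\varphi_t(z))$, where
$$\varphi_1(z)=\lfloor\tfrac32\log_2n_1(z)\rfloor\bmod3,\qquad \varphi_2(z)=\log_2n_2(z)\bmod2,\qquad \varphi_3(z)=\psi_p(\bar z).$$
This is well defined, since type 1 implies $n_1(z)\ge1$ and type 3 implies $n_3(z)>1$. It uses $3+2+3$ colours.

Suppose $X\neq\emptyset$ and $c_1$ is constant on $X+X$, with type $t$. Fix $x\in X$. If $n_t$ is unbounded on $X$, choose $y\in X$ with $n_t(y)$ very large.

* If $t=1$, then $\frac32\log_2n_1(2y)-\frac32\log_2n_1(x+y)$ is close to $\frac32$. The two integer parts therefore differ by 1 or 2.
* If $t=2$, then $n_2(x+y)=n_2(y)=2n_2(2y)$.
* If $t=3$, then $n_3(x+y)=n_3(2y)=n_3(y)$, while $\overline{x+y}=\bar y$ and $\overline{2y}=2\bar y$.

In each case $\varphi_t(x+y)\ne\varphi_t(2y)$, a contradiction.

Thus $n_t$ is bounded on $X$, and hence on $\{2y:y\in X\}$. These vectors have type $t$, so all three sizes are bounded on them. It follows that for some positive integer $d$, the vectors $dy$ ($y\in X$) are integer vectors of bounded norm. Such vectors have only finitely many patterns. ∎

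### 2.2. Two colourings from the splitting matrix

Fix distinct $r_\alpha\in2^\omega$ for $\alpha<\kappa$. For distinct $r,r'\in2^\omega$, let $\Delta(r,r')$ be the first place where they differ. Write $\Delta(\alpha,\beta)=\Delta(r_\alpha,r_\beta)$.

If $|\operatorname{supp}z|\le1$, set $c_2(z)=c_3(z)=0$. Otherwise let
$$D(z)=\max\{\Delta(\alpha,\beta):\alpha<\beta\text{ in }\operatorname{supp}z\}.$$
Take the lexicographically least pair $(\alpha,\beta)$ attaining this maximum, and put
$$c_2(z)=v_2\big(z(\alpha)z(\beta)\big)\bmod3,$$
where $v_2$ is the 2-adic valuation.

For $m<\omega$, partition $\operatorname{supp}z$ according to the value of $r_\alpha{\restriction}m$. Suppose every class has at most two elements and some class has exactly two. Then we call the set $\Pi$ of two-element classes a *matching* of $z$. The partitions become finer as $m$ grows, so the matchings of $z$ form a finite chain under inclusion.

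For a matching $\Pi$ of $z$, put
$$R(\Pi)=\operatorname{supp}z\setminus\bigcup\Pi,\qquad z/\Pi=z+\sum_{\{\alpha<\beta\}\in\Pi}z(\alpha)(e_\beta-e_\alpha).$$
The support of $z/\Pi$ is strictly smaller than that of $z$. Call $\Pi$ *good* if:

* **(G1)** $f(\xi,\eta)\le D(z)$ for all distinct $\xi,\eta\in R(\Pi)$;
* **(G2)** whenever $\xi\in R(\Pi)$, $\{\alpha<\beta\}\in\Pi$ and $f(\xi,\beta)\le D(z)$, we have $f(\xi,\alpha)=f(\xi,\beta)$.

By recursion on $|\operatorname{supp}z|$, choose $c_3(z)\in\{0,1,2,3\}$ different from $c_3(z/\Pi)$ for each of the three smallest good matchings $\Pi$ of $z$. If there are fewer than three, use all of them.

### 2.3. Proof of Theorem 3

Suppose $X$ is infinite and $c_1,c_2,c_3$ are all constant on $X+X$.

By Lemma 4, there are distinct $x_0,x_1,\ldots\in X$ with the same pattern. Pass to a subsequence in which, for each $k$, the $k$-th element of $\operatorname{supp}x_i$ is either constant or strictly increasing in $i$. After further thinning,
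$$x_i=y+\sum_{k\in I}q_ke_{a_{k,i}}.$$
Here $I$ is finite and nonempty, each $q_k\ne0$, and $a_{k,i}<a_{k,j}$ for $i<j$. All the $a_{k,i}$ are distinct and lie outside $R=\operatorname{supp}y$.

By compactness of $2^\omega$, we may assume that $r_{a_{k,i}}$ converges to some $r_k^*$ for each $k\in I$. Discarding finitely many terms, we may also assume that no $r_{a_{k,i}}$ equals any $r_l^*$.

**Case 1: the list of points $r_\xi$ ($\xi\in R$), $r_k^*$ ($k\in I$) contains a repetition.**

Then $D(x_j)\to\infty$. On the other hand, $\Delta$ is bounded, independently of $j$, on the pairs in $\operatorname{supp}(x_0+x_j)$ that contain some $a_{k,0}$. So for large $j$ the definition of $c_2$ selects the same pair $\{\alpha,\beta\}\subseteq\operatorname{supp}x_j$ for $x_0+x_j$ and for $2x_j$. Moreover, this pair is not contained in $R$.

In passing from $x_0+x_j$ to $2x_j$, the coefficients on $R$ are unchanged and those at the points $a_{k,j}$ are doubled. The product of the coefficients at $\alpha$ and $\beta$ is therefore multiplied by 2 or 4. Hence $c_2(x_0+x_j)\ne c_2(2x_j)$, a contradiction.

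**Case 2: these points are all distinct.**

Choose $m$ so that their restrictions to $m$ are distinct. Pass to a subsequence in which, for each $k$, the numbers $\Delta(r_{a_{k,i}},r_k^*)$ are at least $m$ and strictly increasing in $i$. Put
$$D_i=\max_{k\in I}\Delta(r_{a_{k,i}},r_k^*).$$
For $i<j$, the set $\Pi_{ij}=\{\{a_{k,i},a_{k,j}\}:k\in I\}$ is then a matching of $x_i+x_j$, and
$$R(\Pi_{ij})=R,\qquad D(x_i+x_j)=D_i,\qquad (x_i+x_j)/\Pi_{ij}=2x_j.$$

Consider the finitely many sequences
$$\big(f(\xi,a_{k,j})\big)_{j<\omega}\quad(\xi\in R,\ k\in I),\qquad \big(f(a_{k,j},a_{l,j})\big)_{j<\omega}\quad(k\ne l\text{ in }I).$$
Thin so that each is constant or tends to infinity. Since $D_i\to\infty$, one more thinning gives:

1. $f\le D_i$ on $[R]^2$, for every $i$;
2. each of the displayed sequences either is constant, or has $j$-th term greater than $D_i$ whenever $i<j$.

By (1) and (2), $\Pi_{ij}$ is good. But $c_3(x_i+x_j)=c_3(2x_j)$, so $\Pi_{ij}$ is not among the three smallest good matchings. Thus $x_i+x_j$ has good matchings
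$$\Pi_{ij}=\Pi^0\supsetneq\Pi^1\supsetneq\Pi^2\supsetneq\Pi^3.$$
For $t=1,2,3$, choose $k_t\in I$ with $\{a_{k_t,i},a_{k_t,j}\}\in\Pi^{t-1}\setminus\Pi^t$. By Ramsey's theorem we may assume that $(k_1,k_2,k_3)$ is the same for all $i<j$. We show that the sets $A_t=\{a_{k_t,i}:i<\omega\}$ form a triad.

For $i<j$, all six points $a_{k_t,i},a_{k_t,j}$ lie in $R(\Pi^3)$. By (G1),
$$f\le D_i\text{ on all pairs of these six points.}\tag{$*$}$$
Fixing $i$ and varying $j>i$ gives (T2), since only finitely many points of the three sets have index at most $i$.

For (T1), let $1\le t<t'\le3$, and write $k=k_t$ and $l=k_{t'}$. By $(*)$ and (2), $f(a_{k,j},a_{l,j})$ has a constant value $n$. For $i<j$, both $a_{k,i}$ and $a_{k,j}$ lie in $R(\Pi^t)$, while $\{a_{l,i}<a_{l,j}\}\in\Pi^t$. So (G2) and $(*)$ give
$$f(a_{k,i},a_{l,j})=f(a_{k,i},a_{l,i})=n,\qquad f(a_{k,j},a_{l,i})=f(a_{k,j},a_{l,j})=n.$$
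Hence $f$ is constant on $A_t\times A_{t'}$, which proves (T1). This contradicts the choice of $f$. ∎

## 3. Descent systems

In this section we work in ZFC. Let $\kappa$ be an uncountable cardinal such that no cardinal $\le\kappa$ is weakly inaccessible. Let $T$ be the set of uncountable successor cardinals $\le\kappa$, and write $\tau^-$ for the cardinal predecessor of $\tau\in T$. Every infinite cardinal $\le\kappa$ is then $\omega$, or singular, or in $T$.

For each singular $\lambda\le\kappa$, fix an increasing sequence $(\lambda[i])_{i<\operatorname{cf}\lambda}$ of infinite cardinals below $\lambda$, cofinal in $\lambda$.

Suppose we are given functions
$$f_\tau:[\kappa]^2\to\tau,\qquad s_{\tau,\nu}:\kappa\to\tau^-\qquad(\tau\in T,\ \nu<\tau).$$
For finite $w\subseteq\kappa$, let $\Gamma(w)$ be the set of pairs $(\lambda,\gamma)$, with $\gamma<\lambda$, generated by the following rules.

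* **(R1)** Start with the pairs $(\kappa,\alpha)$ for $\alpha\in w$.
* **(R2)** A pair $(\lambda,\gamma)$ with $\lambda$ singular generates $(\operatorname{cf}\lambda,i)$ and $(\lambda[i],\gamma)$, where $i$ is least with $\gamma<\lambda[i]$.
* **(R3)** A pair $(\tau,\gamma)$ with $\tau\in T$ generates all pairs $(\tau^-,s_{\tau,\nu}(\alpha))$ such that $\alpha\in w$ and $\nu$ is a value of $f_\tau$ on $[w]^2$.

Put $\Gamma_\lambda(w)=\{\gamma:(\lambda,\gamma)\in\Gamma(w)\}$. Each pair generates finitely many pairs, all with smaller first coordinate. We therefore have three basic facts.

* *Finiteness.* $\Gamma(w)$ is finite, by König's lemma.
* *Monotonicity.* If $w\subseteq w'$, then $\Gamma(w)\subseteq\Gamma(w')$.
* *Locality.* $\Gamma_\lambda(w)$ depends only on the data at levels $\tau>\lambda$. At each such level it uses only $f_\tau{\restriction}[w]^2$ and the functions $s_{\tau,\nu}{\restriction}w$ for which $\nu$ is a value of $f_\tau$ on $[w]^2$.

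Call a finite set $w$ *$(\tau,\nu)$-small* if $|w|\ge2$ and $f_\tau\le\nu$ on $[w]^2$. The given functions form a *descent system* if, for all $\tau\in T$ and $\nu<\tau$:

* **(S1)** $s_{\tau,\nu}$ is injective on every $(\tau,\nu)$-small set;
* **(S2)** if $w,w'$ are $(\tau,\nu)$-small and have the same image under $s_{\tau,\nu}$, then $\Gamma_\tau(w)=\Gamma_\tau(w')$.

**Lemma 5.** *Suppose a descent system is given, and $f:[\kappa]^2\to\omega$ satisfies*
$$n\le\max_{\{\xi,\eta\}\in[w]^2}f(\xi,\eta)\qquad\text{for all finite $w$ with $|w|\ge2$ and all }n\in\Gamma_\omega(w).\tag{$\dagger$}$$
*Then $f$ has no triad.*

*Proof.* Suppose $A,B,C$ is a triad, with union $U$. For finite $F\subseteq U$, put
$$W(F)=\{F\cup\{a,b,c\}:a\in A,\ b\in B,\ c\in C\},\qquad \Gamma^*_\lambda(F)=\bigcup_{w\in W(F)}\Gamma_\lambda(w).$$
The set $\Gamma_\lambda^*(F)$ increases with $F$. We prove by induction on infinite cardinals $\lambda\le\kappa$ that
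$$\Gamma^*_\lambda(F)\text{ is finite for every finite }F\subseteq U.$$
This gives a contradiction, because $A\subseteq\Gamma^*_\kappa(\emptyset)$ by (R1).

*The case $\lambda=\omega$.* By (T1) and (T2), a single integer bounds $f$ on $[w]^2$ for all $w\in W(F)$. Now apply $(\dagger)$.

*Singular $\lambda$.* By (R2),
$$\Gamma^*_\lambda(F)\subseteq\bigcup\big\{\Gamma^*_{\lambda[i]}(F):i\in\Gamma^*_{\operatorname{cf}\lambda}(F)\big\}.$$
By induction, this is a finite union of finite sets.

*From $\lambda$ to $\tau=\lambda^+$.* We may assume $\Gamma_\tau^*(F)\ne\emptyset$. Replacing $F$ by a suitable member of $W(F)$, we may assume $\Gamma_\tau(F)\ne\emptyset$. By monotonicity, rule (R3) at level $\tau$ then applies to every finite superset of $F$.

Let $N=|\Gamma^*_\lambda(F)|$. Choose a finite $F'$ with $F\subseteq F'\subseteq U$ that contains at least $N+1$ points from each of $A,B,C$. Let $\nu$ be the largest value of $f_\tau$ on $[F']^2$.

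We claim that every $w=F\cup\{a,b,c\}\in W(F)$ is $(\tau,\nu)$-small. Take distinct $\xi,\eta\in w$, and let $\mu=f_\tau(\xi,\eta)$. The pair $\{\xi,\eta\}$ omits at least one of $a,b,c$. By symmetry, assume it omits $c$.

For every $c'\in C$, rule (R3) applied to $F\cup\{a,b,c'\}$ gives $s_{\tau,\mu}(c')\in\Gamma^*_\lambda(F)$. Hence two distinct points $c',c''\in C\cap F'$ have the same image under $s_{\tau,\mu}$. By (S1),
$$\mu<f_\tau(c',c'')\le\nu.$$
This proves the claim.

Now let $w\in W(F)$. Then $w\cup F'\in W(F')$, and $\nu$ is a value of $f_\tau$ on $[w\cup F']^2$. So (R3) gives
$$s_{\tau,\nu}[w]\subseteq\Gamma_\lambda^*(F').$$
The right side is finite by induction. Thus only finitely many images $s_{\tau,\nu}[w]$ occur for $w\in W(F)$. By the claim and (S2), only finitely many sets $\Gamma_\tau(w)$ occur. Each is finite, so $\Gamma^*_\tau(F)$ is finite. ∎

## 4. Forcing a descent system

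Assume GCH, and let $\kappa$ be as in Theorem 1. Under GCH every weakly inaccessible cardinal is inaccessible, so Section 3 applies. Fix the sequences $(\lambda[i])$ in the ground model $V$.

**Proposition 6.** *There is a countably closed, cofinality-preserving forcing $\mathbb P$ of size at most $\kappa^+$ that adds a descent system.*

A condition in $\mathbb P$ is a sequence
$$p=\big(u_\tau,\ h_\tau,\ f_\tau,\ (s_{\tau,\nu})_{\nu<h_\tau}\big)_{\tau\in T},$$
with no restriction on its support, such that for every $\tau\in T$:

* **(P1)** $u_\tau\subseteq\kappa$, $|u_\tau|<\tau$, and $u_\tau\subseteq u_\sigma$ whenever $\tau<\sigma\in T$;
* **(P2)** $h_\tau<\tau$ is an ordinal, $f_\tau:[u_\tau]^2\to h_\tau$, and $s_{\tau,\nu}:u_\tau\to\tau^-$ for $\nu<h_\tau$;
* **(P3)** (S1) and (S2) hold for all $\nu<h_\tau$ and all finite subsets of $u_\tau$.

By (P1), (P2) and locality, the coordinates of $p$ above $\tau$ determine $\Gamma_\tau(w)$ for every finite $w\subseteq u_\tau$. So (P3) makes sense. We write $\Gamma_\tau^p(w)$ for this set.

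Put $q\le p$ if, at each level, $u_\tau^q\supseteq u_\tau^p$, $h_\tau^q\ge h_\tau^p$, and the functions of $q$ extend those of $p$. Two observations will be used repeatedly.

* **(O1)** Extending the functions does not change $\Gamma^p_\tau(w)$ for $w\subseteq u^p_\tau$.
* **(O2)** If $s_{\tau,\nu}$ is injective on all of $u_\tau$, then (S1) and (S2) hold at $(\tau,\nu)$, whatever the higher coordinates are.

Observation (O2) is what allows us to extend infinitely many levels at once.

For $\rho\in T\cup\{\omega\}$, define $\mathbb P^{>\rho}$ in the same way, using only the levels $\tau>\rho$. Thus $\mathbb P=\mathbb P^{>\omega}$.

**Lemma 7.** *Let $\rho\in T\cup\{\omega\}$.*

(a) *Every decreasing sequence in $\mathbb P^{>\rho}$ of length at most $\rho$ has a lower bound.*

(b) *Let $p\in\mathbb P^{>\rho}$, let $v\subseteq\kappa$ have size at most $\rho$, and let $h_\tau^p<h'_\tau<\tau$ for all levels $\tau>\rho$. Then some $q\le p$ has $u^q_\tau=u^p_\tau\cup v$ and $h_\tau^q=h'_\tau$ at all these levels.*

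*Proof.* (a) Take unions at each level. The size bounds hold because each level $\tau>\rho$ is regular. Each instance of (P3) already occurs in one member of the sequence, and is preserved by (O1).

(b) At level $\tau$, give all new pairs the $f_\tau$-value $h^p_\tau$. For $\nu<h_\tau^p$, extend $s_{\tau,\nu}$ by zero. For $h^p_\tau\le\nu<h'_\tau$, let $s_{\tau,\nu}$ be any injection of $u^p_\tau\cup v$ into $\tau^-$.

If $\nu<h^p_\tau$, there are no new $(\tau,\nu)$-small sets, so (O1) gives (P3). For the remaining $\nu$, use (O2). ∎

So $\mathbb P^{>\rho}$ adds no $\rho$-sequences of ordinals. Its generic filter gives total functions $f_\tau$ and $s_{\tau,\nu}$ satisfying (S1) and (S2) at all levels $\tau>\rho$. In particular, $\mathbb P$ is countably closed and adds a descent system. Each condition is coded by a subset of $\kappa$, so $|\mathbb P|\le2^\kappa=\kappa^+$.

It remains to show that cofinalities are preserved. Fix $\rho\in T$, and let $H$ be generic for $\mathbb P^{>\rho}$. In $V[H]$, let $\mathbb L_\rho$ consist of the sequences indexed by $\{\tau\in T:\tau\le\rho\}$ that satisfy (P1)–(P3), where $\Gamma$ is computed using the generic functions at levels above $\rho$. Order $\mathbb L_\rho$ by extension.

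Every member of $\mathbb L_\rho$ lies in $V$, by Lemma 7(a). Splitting a condition into its upper and lower parts identifies $\mathbb P$ with a subset of $\mathbb P^{>\rho}*\dot{\mathbb L}_\rho$. This subset is dense. Indeed, given a condition in the iteration, first extend the upper part to decide the lower part. Then use Lemma 7(b) to include the lower domain $u_\rho$ in every upper domain. By locality, the two parts now form a condition of $\mathbb P$.

**Lemma 8.** *In $V[H]$, the forcing $\mathbb L_\rho$ has the $\rho^+$-chain condition.*

*Proof.* We still have $\rho^{<\rho}=\rho$ in $V[H]$. Given $\rho^+$ conditions, we may therefore assume that their top domains $u_\rho$ form a $\Delta$-system.

For each condition $p$, collapse $u_\rho^p$ to its order type. Record the resulting copies of the condition, of the root, and of the maps $w\mapsto\Gamma^p_\tau(w)$ for $\tau\le\rho$ and finite $w\subseteq u^p_\tau$. Since $\rho$ is a successor cardinal, there are fewer than $\rho$ levels $\tau\le\rho$. Each record is therefore coded by a subset of $\rho$ of size less than $\rho$, and there are at most $\rho$ records.

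Take two conditions $p,q$ with the same record. The order isomorphism $\pi:u^p_\rho\to u^q_\rho$ fixes $u^p_\rho\cap u^q_\rho$ pointwise. At each level $\tau\le\rho$, the two conditions have the same height $h_\tau$, and $\pi$ carries $u_\tau^p,f_\tau^p,s^p_{\tau,\nu}$ to $u_\tau^q,f_\tau^q,s^q_{\tau,\nu}$. Also,
$$\Gamma_\tau^p(w)=\Gamma^q_\tau(\pi[w])\qquad\text{for finite }w\subseteq u^p_\tau.$$
In particular, the functions of $p$ and $q$ agree on their common domains.

Define a common extension as follows. At level $\tau$, take domain $u_\tau^p\cup u_\tau^q$ and height $h_\tau+1$. Take the unions of the old functions, and give every remaining pair the $f_\tau$-value $h_\tau$. Let $s_{\tau,h_\tau}$ be an injection of the domain into $\tau^-$.

Clearly (P1) and (P2) hold, and (O2) gives (P3) for $\nu=h_\tau$. Let $\nu<h_\tau$. A $(\tau,\nu)$-small set contains no new pair, so it lies inside $u^p_\tau$ or inside $u^q_\tau$. This gives (S1). By (O1), it also gives (S2) for two sets on the same side.

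Finally, suppose $w\subseteq u^p_\tau$ and $w'\subseteq u^q_\tau$ are $(\tau,\nu)$-small and have the same image under $s_{\tau,\nu}$. Then $\pi[w]$ and $w'$ are $(\tau,\nu)$-small in $q$ and have the same image. Hence
$$\Gamma^p_\tau(w)=\Gamma^q_\tau(\pi[w])=\Gamma^q_\tau(w').$$
By (O1), this is the remaining case of (S2). So $p$ and $q$ are compatible. ∎

*End of the proof of Proposition 6.* Suppose that a regular cardinal $\mu$ of $V$ has cofinality $\rho<\mu$ in an extension by $\mathbb P$. Then $\rho$ is regular in $V$.

Countable closure excludes $\rho=\omega$. If $\rho>\kappa$, then $|\mathbb P|\le\kappa^+<\mu$, so $\mu$ remains regular, a contradiction.

Hence $\rho\in T$. By Lemma 7(a), $\mu$ has cofinality greater than $\rho$ after forcing with $\mathbb P^{>\rho}$. By Lemma 8, this remains true after forcing with $\mathbb L_\rho$. This is again a contradiction. ∎

## 5. Proof of Theorem 1

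Let $G$ be generic for $\mathbb P$. In $V[G]$, let $\mathbb D$ consist of the pairs $(u,g)$ such that $u\subseteq\kappa$ is finite and $g:[u]^2\to\omega$ satisfies $(\dagger)$ for all $w\subseteq u$. Order $\mathbb D$ by extension.

Two conditions $(u,g)$ and $(u',g')$ that agree on $[u\cap u']^2$ are compatible. To see this, give every new pair in $u\cup u'$ a value exceeding all members of the finite set $\Gamma_\omega(u\cup u')$. A subset of $u\cup u'$ either lies in one of the old domains or contains a new pair. So $(\dagger)$ holds by monotonicity.

By the $\Delta$-system lemma, $\mathbb D$ is ccc. Amalgamating with $(\{\alpha\},\emptyset)$ shows that any $\alpha<\kappa$ can be added to any condition. Thus $\mathbb D$ adds a total function $f:[\kappa]^2\to\omega$ satisfying $(\dagger)$.

Work in the extension by $\mathbb P*\dot{\mathbb D}$. It has the same cardinals and cofinalities as $V$. The definition of $\Gamma$ and the properties (S1) and (S2) are absolute, so Lemma 5 applies in this model and shows that $f$ has no triad. By Theorem 3, $\kappa\le2^{\aleph_0}$ and $\mathbb Q^{(\kappa)}$ has a bad 96-colouring.

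In $V[G]$ we have $\kappa^{\aleph_0}=\kappa$, because this holds in $V$ and $\mathbb P$ is countably closed. Since $\mathbb D$ is ccc of size $\kappa$, the final model satisfies $2^{\aleph_0}\le\kappa$. Hence $2^{\aleph_0}=\kappa$ and $\mathbb R\cong\mathbb Q^{(\kappa)}$. This proves (a).

For (b), note that $\mathbb P*\dot{\mathbb D}$ has a dense subset of size at most $\kappa^+$. Counting names gives $2^\mu=\mu^+$ for all $\mu\ge\kappa^+$ in the extension. As $\beth_1=\kappa$, it follows that $\beth_\omega=\kappa^{+\omega}$.

We now use [2, Lemma 2.7]: if $\lambda$ is infinite and $\mathbb Q^{(\mu)}$ has a bad $r$-colouring for every $1\le\mu<\lambda$, then $\mathbb Q^{(\lambda)}$ has a bad $2r$-colouring. By (a) and induction, $\mathbb Q^{(\kappa^{+n})}$ has a bad colouring with $96\cdot2^n$ colours for each $n<\omega$. So $\mathbb Q^{(\lambda)}$ is not sumset regular for any infinite $\lambda<\beth_\omega$. For $\lambda\ge\beth_\omega$ it is sumset regular by [5]. ∎

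**What remains open.** The number 96 has not been optimised. By Zhang's theorem it cannot be replaced by 2, and the least possible number is not determined here. The proof also does not cover values of the continuum at or above a weakly inaccessible cardinal, since the induction in Lemma 5 has no step for such cardinals.
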